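\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[a4paper,bottom=3.5cm,top=2cm,left=2.5cm,right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large \textbf{A short proof of spectral universality for symmetric random
matrices with correlated entries}}

\bigskip\bigskip

\textbf{Abstract}
\end{center}

Banna, Merlev\`ede and Peligrad proved that a symmetric matrix whose entries
are a stationary, centered, square integrable function of an i.i.d.\ field
has, almost surely, the same asymptotic eigenvalue distribution as the Gaussian
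matrix with the same covariances. We give a short proof of this theorem under
the original assumptions. The field is approximated once, in mean square, by
independent bounded blocks of a fixed size. A coupling carries this
approximation to the Gaussian side, and a single Lindeberg sum gives both the
Gaussian comparison and the concentration. The argument also covers Gram
matrices.

\section{Introduction}

The limiting spectral distribution of symmetric matrices with correlated
Gaussian entries was studied by Khorunzhy and Pastur \cite{KP} for summable
covariances, and by Chakrabarty \textit{et al} \cite{CHS} under long range
dependence. Anderson and Zeitouni \cite{AZ} dealt with non-Gaussian entries
having a finite range of dependence. Banna, Merlev\`ede and Peligrad \cite{BMP}
then showed that every stationary, centered, square integrable function of an
i.i.d.\ field can be reduced to the Gaussian case. Using this result, Peligrad
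and Peligrad \cite{PP} described the limit through the spectral density.
Recently, Banna \textit{et al} \cite{BDM} compared the spectra themselves, in
Hausdorff distance, for bounded entries with exponentially decaying dependence.

The proof in \cite{BMP} goes through a universality theorem for $K$-dependent
arrays (Theorem 11 there). That theorem rests on a truncation and a blocking
that both vary with the order $n$ of the matrix, on rank inequalities, on
Lindeberg's method, and on a concentration inequality for matrices with
$K$-dependent rows (Proposition 12). The approximations change the covariances,
which are restored by two Gaussian interpolations, one of them requiring a
bilinear estimate on the Hessian of the Stieltjes transform (Lemmas 15 and 16).

In this paper we prove the main theorem of \cite{BMP} directly. The proof comes
from three observations. First, one approximation is enough. Localizing,
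truncating and separating the entries into blocks of a \emph{fixed} size all
produce errors that are small in mean square, so they can be done together,
with no parameter depending on $n$. Second, the covariances need not be
restored. If $Y$ approximates $X$ and $(G,Z)$ is Gaussian with the covariance
of the \emph{pair} $(X,Y)$, then $Z$ approximates $G$ with exactly the same
mean square error. Third, concentration needs no separate proof. After
multiplication by $\sqrt n$, Lindeberg's sum has at most $n^2$ terms, each of
size $O(n^{-1})$ and of conditional mean $O(n^{-2})$, so it has a bounded
exponential moment. As a result, we use no rank inequality for spectral
distributions, no interpolation, and no comparison or concentration theorem for
dependent variables. Beyond elementary probability, the only result we quote is
the ergodic theorem, which is also used in \cite{BMP}. Theorem 11 of
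\cite{BMP}, which allows nonstationary arrays, is bypassed and is not reproved
here.

The ingredients are classical, and only their arrangement is claimed as new.
From \cite{BMP} we keep the finite range approximation controlled by the
ergodic theorem, and the replacement of whole blocks separated by zeros. The
use of Lindeberg's method for Stieltjes transforms, with the required
derivative bounds, follows Chatterjee \cite{Ct}, and the Lipschitz bound
appears in G\"otze \textit{et al} \cite{GNT}. Approximating a function of an
i.i.d.\ process by independent blocks is familiar in ergodic theory (see
Shields \cite{Sh}). The Gaussian coupling is the usual construction of an
isonormal process, and the exponential moment is estimated as in Azuma
\cite{Az}. For locally dependent entries, expectations could also be compared
by Stein's method, as in R\"ollin \cite{Ro}, but almost sure convergence would
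then call for an additional concentration argument.

The results are stated in Section \ref{SectMR} and illustrated in Section
\ref{SectEx}. Section \ref{SectProofs} contains their proofs. In Section
\ref{SectTech} we prove the elementary resolvent bounds and state the ergodic
theorem in the form we need.

We use the following notation. We set $\Lambda_n=\{1,\dots,n\}^2$ and write
$(e_a)_{a\in\Lambda_n}$ for the canonical basis of $\R^{\Lambda_n}$. A function
on $\R^{\Lambda_n}$ is applied to a field indexed by $\Z^2$ by restricting the
field to $\Lambda_n$. For a vector $x$, $|x|$ is its Euclidean norm and $|x|_1$
its $\ell^1$-norm. For a matrix $M$, $\|M\|$ is its operator norm and
$\|M\|_{\mathrm{HS}}$ its Hilbert--Schmidt norm. If $M$ is real symmetric of
order $n$, then $F^M$ is the empirical distribution function of its
eigenvalues, and its Stieltjes transform is
\[
S_M(z)=\frac1n\Tr(M-z\mathbf{I})^{-1},\qquad
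z\in\mathbb{C}^+=\{z:\operatorname{Im}z>0\}.
\]

\section{Main results}\label{SectMR}

\subsection{Symmetric matrices with correlated entries}

Let $(\xi_u)_{u\in\Z^2}$ be i.i.d.\ real random variables and let
$g:\R^{\Z^2}\to\R$ be measurable. We consider the field
\begin{equation}\label{defX}
X_a=g(\xi_{a-u}\,;\,u\in\Z^2),\quad a\in\Z^2,\qquad\text{with }\ \E X_0=0
\ \text{ and }\ \sigma^2:=\E X_0^2<\infty .
\end{equation}
We denote by $(G_a)_{a\in\Z^2}$ a centered real Gaussian field such that
$\E(G_aG_{a'})=\E(X_aX_{a'})$ for all $a,a'\in\Z^2$. For
$x\in\R^{\Lambda_n}$, let $A_n(x)$ be the symmetric matrix with entries
\begin{equation}\label{defA}
\big(A_n(x)\big)_{i,j}=n^{-1/2}\,x_{\max(i,j),\min(i,j)},\qquad 1\le i,j\le n,
\end{equation}
and put $\mathbb{X}_n=A_n(X)$ and $\mathbb{G}_n=A_n(G)$. The following is
Theorem 1 of \cite{BMP}.

\begin{theorem}\label{thmUni}
Under \eqref{defX}, for every $z\in\mathbb{C}^+$,
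\[
\lim_{n\to\infty}\big|S_{\mathbb{X}_n}(z)-\E S_{\mathbb{G}_n}(z)\big|=0
\quad\text{almost surely.}
\]
\end{theorem}

Stieltjes transforms are equicontinuous on compact subsets of $\mathbb{C}^+$,
so the null set can be chosen independently of $z$. The continuity theorem for
Stieltjes transforms (Theorem B.9 in \cite{BS}) then gives the usual
consequence.

\begin{corollary}
If $\E F^{\mathbb{G}_n}$ converges weakly to a distribution function $F$, then,
almost surely, $F^{\mathbb{X}_n}$ converges weakly to $F$.
\end{corollary}

\subsection{Gram matrices with correlated entries}

Let $\mathcal{X}=(X_{i,j})$ and $\mathcal{G}=(G_{i,j})$, where $1\le i\le N$
and $1\le j\le p$. Put $\mathbb{B}_N=p^{-1}\mathcal{X}\mathcal{X}^T$ and
$\mathbb{H}_N=p^{-1}\mathcal{G}\mathcal{G}^T$. The same proof gives the
comparison in Theorem 5 of \cite{BMP}.

\begin{theorem}\label{thmGram}
Assume \eqref{defX}, and let $N,p\to\infty$ with $N/p\to c\in(0,\infty)$. Then,
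for every $z\in\mathbb{C}^+$,
$|S_{\mathbb{B}_N}(z)-\E S_{\mathbb{H}_N}(z)|\to0$ almost surely.
\end{theorem}

\section{Examples}\label{SectEx}

The standard examples are the linear and Volterra-type fields discussed in
\cite{BMP}. Suppose that $\xi_0$ is centered and square integrable, and let
\[
X_a=\sum_{u\in\Z^2}\alpha_u\,\xi_{a-u}
+\sum_{u\ne u'}\beta_{u,u'}\,\xi_{a-u}\,\xi_{a-u'},
\qquad \sum_u\alpha_u^2+\sum_{u\neq u'}\beta_{u,u'}^2<\infty .
\]
Both series converge in $\mathbb{L}^2$ by orthogonality, so Theorems
\ref{thmUni} and \ref{thmGram} apply. Such a field may have nonsummable
covariances and no finite moment of order greater than two.

\section{Proofs of the main results}\label{SectProofs}

\subsection{A universality result for independent bounded blocks}

We first run Lindeberg's replacement without integrating over the original
variables. This compares $f(U)$ itself, and not only its mean, with the Gaussian
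expectation.

\begin{proposition}\label{propL}
Let $U=(U_1,\dots,U_r)$, where $r\le n^2$ and the $U_k$ are independent
centered random vectors, each having at most $d$ coordinates, all bounded by
$b$ in absolute value. Let $V=(V_1,\dots,V_r)$ be centered Gaussian with the
covariance of $U$. Let $f$ be a real function of class $C^3$ whose first and
third partial derivatives satisfy, everywhere,
\begin{equation}\label{deriv}
|\partial_a f|\le Kn^{-3/2},\qquad
|\partial_{a}\partial_{a'}\partial_{a''}f|\le Kn^{-5/2}.
\end{equation}
Then there is a constant $C$, depending only on $b$, $d$ and $K$, such that
\[
\mathbb{P}\big(|f(U)-\E f(V)|\ge t\big)\le C\,\mathrm{e}^{-t\sqrt n}
\qquad\text{for all }t>0 .
\]
\end{proposition}

\noindent\textbf{Proof.} The $V_k$ are jointly Gaussian and uncorrelated, hence
independent. Take $V$ independent of $U$. Write $\E_V$ for integration with
respect to $V$ alone, and $\E_k$ for conditional expectation given
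$U_1,\dots,U_k$. Set
\[
\varphi_k(y)=\sqrt n\;\E_V f(U_1,\dots,U_{k-1},y,V_{k+1},\dots,V_r),\qquad
D_k=\varphi_k(U_k)-\E_V\varphi_k(V_k).
\]
Then $D_k$ is a function of $U_1,\dots,U_k$, and by telescoping
\[
\sqrt n\,\big(f(U)-\E f(V)\big)=D_1+\dots+D_r .
\]
By \eqref{deriv}, $f$ and its derivatives up to order three grow at most
linearly, so we may differentiate under $\E_V$. Thus the first partial
derivatives of $\varphi_k$ are bounded by $K/n$, and the third ones by $K/n^2$.
The first bound gives
\[
|D_k|\le\frac Kn\big(|U_k|_1+\E|V_k|_1\big)\le\frac{c_1}{n},\qquad c_1=2Kbd .
\]
Next, expand $\varphi_k$ to second order at $0$. The coefficients depend only
on $U_1,\dots,U_{k-1}$, and $U_k$ and $V_k$ have the same moments of orders one
and two. Hence the Taylor polynomial cancels in $\E_{k-1}D_k$, and the
remainders give
\[
|\E_{k-1}D_k|\le\frac{K}{6n^2}\big(\E|U_k|_1^3+\E|V_k|_1^3\big)
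\le\frac{Kb^3d^3}{2n^2},
\]
because a standard normal variable has third absolute moment less than $2$.
Since $\mathrm{e}^s\le1+s+s^2\mathrm{e}^{|s|}$ for real $s$, the last two
displays yield
\[
\E_{k-1}\mathrm{e}^{\pm D_k}\le1+\frac{c_2}{n^2},\qquad
c_2=\tfrac12Kb^3d^3+c_1^2\mathrm{e}^{c_1}.
\]
Conditioning successively, we obtain
$\E\,\mathrm{e}^{\pm(D_1+\dots+D_r)}\le(1+c_2/n^2)^{n^2}\le\mathrm{e}^{c_2}$.
Markov's inequality gives the result with $C=2\mathrm{e}^{c_2}$.
\hfill$\square$

\subsection{Proof of Theorem \ref{thmUni}}\label{SectMain}

Fix $z\in\mathbb{C}^+$, and let $f_n(x)$ be the real part, or the imaginary
part, of $S_{A_n(x)}(z)$. We have to show that $f_n(X)-\E f_n(G)\to0$ almost
surely. By Lemma \ref{lemR} in Section \ref{SectTech}, there is a constant $K$,
depending only on $z$, such that $f_n$ satisfies \eqref{deriv} and
\begin{equation}\label{lip}
|f_n(x)-f_n(y)|\le Kn^{-1}|x-y|,\qquad x,y\in\R^{\Lambda_n}.
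\end{equation}
No other property of $f_n$ will be used. Fix $\varepsilon>0$.

\medskip

\noindent\textit{Step 1: Approximation by independent blocks.} Bounded
measurable functions of finitely many $\xi_u$ are dense in
$\mathbb{L}^2(\sigma(\xi_u\,;u\in\Z^2))$, and centering such a function does
not increase its distance to $X_0$. So there are an integer $m$ and a bounded
measurable function $h$ such that the variables
$X'_a=h(\xi_{a-u}\,;\,u\in\{-m,\dots,m\}^2)$ satisfy
\[
\E X'_a=0\quad\text{and}\quad\E(X_a-X'_a)^2\le\varepsilon^2
\qquad\text{for all }a\in\Z^2 .
\]
Choose an integer $L>2m$ with $4m\sigma^2\le\varepsilon^2L$, and partition
$\Z^2$ into the squares $Q_j=Lj+\Lambda_L$, $j\in\Z^2$. For $a\in Q_j$, define
\[
Y_a=\begin{cases}
X'_a&\text{if }a+\{-m,\dots,m\}^2\subset Q_j,\\
0&\text{otherwise.}
\end{cases}
\]
The block $(Y_a)_{a\in Q_j}$ is a function of $\eta_j=(\xi_{Lj+u})_{u\in
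\Lambda_L}$ alone. Hence these blocks are independent. They are also centered,
and their coordinates are bounded by $b=\sup|h|$.

Let $W_j=\sum_{a\in Q_j}(X_a-Y_a)^2$. The second case in the definition of
$Y_a$ occurs at $L^2-(L-2m)^2\le4mL$ sites of each square, so
\[
\E W_j\le\varepsilon^2L^2+4mL\sigma^2\le2\varepsilon^2L^2 .
\]
With $q=\lceil n/L\rceil$, we have
\[
\Delta_n:=\frac1{n^2}\sum_{a\in\Lambda_n}(X_a-Y_a)^2
\le\frac1{n^2}\sum_{j\in\{0,\dots,q-1\}^2}W_j .
\]
Now $q/n\to1/L$, and $(W_j)$ is a stationary function of the i.i.d.\ field
$(\eta_j)$. Taking expectations, and applying the ergodic theorem
\eqref{ergodic}, we get respectively
\begin{equation}\label{approx}
\limsup_{n\to\infty}\E\Delta_n\le2\varepsilon^2
\qquad\text{and}\qquad
\limsup_{n\to\infty}\Delta_n\le2\varepsilon^2\quad\text{a.s.}
\end{equation}

\medskip

\noindent\textit{Step 2: Gaussian coupling.} Let $(G_a,Z_a)_{a\in\Lambda_n}$ be
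a centered Gaussian vector with the same covariance matrix as
$(X_a,Y_a)_{a\in\Lambda_n}$. Its first component has the required law, which is
all that matters for $\E f_n(G)$. Moreover $Z$ has the covariance of $Y$, and
$\E(G_a-Z_a)^2=\E(X_a-Y_a)^2$ for every $a$. By \eqref{lip} and the
Cauchy--Schwarz inequality,
\[
|f_n(X)-f_n(Y)|\le K\sqrt{\Delta_n}
\qquad\text{and}\qquad
\E|f_n(G)-f_n(Z)|\le K\sqrt{\E\Delta_n}\,.
\]
Therefore
\begin{equation}\label{triangle}
|f_n(X)-\E f_n(G)|\le K\sqrt{\Delta_n}+K\sqrt{\E\Delta_n}
+|f_n(Y)-\E f_n(Z)| .
\end{equation}

\medskip

\noindent\textit{Step 3: Conclusion.} Apply Proposition \ref{propL}, with
$d=L^2$, to the nonempty blocks $(Y_a)_{a\in Q_j\cap\Lambda_n}$. There are at
most $n^2$ of them, and $b$, $d$, $K$ do not depend on $n$. So, for every
$t>0$,
\begin{equation}\label{tail}
\mathbb{P}\big(|f_n(Y)-\E f_n(Z)|\ge t\big)\le C\mathrm{e}^{-t\sqrt n},
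\end{equation}
with $C$ independent of $n$. By the Borel--Cantelli lemma, the last term in
\eqref{triangle} tends to $0$ almost surely. Together with \eqref{approx}, this
gives
\[
\limsup_{n\to\infty}|f_n(X)-\E f_n(G)|\le2\sqrt2\,K\varepsilon\quad\text{a.s.}
\]
Letting $\varepsilon\to0$ along a sequence completes the proof.
\hfill$\square$

\subsection{Proof of Theorem \ref{thmGram}}

We use the usual symmetrization, as in \cite{BMP}. Let $n=N+p$. For
$x\in\R^{\Lambda_n}$, put $\hat x=(x_{i,j})_{i\le N,\,j\le p}$ and
\[
A(x)=\frac1{\sqrt p}\begin{pmatrix}0&\hat x\\ \hat x^T&0\end{pmatrix}.
\]
Let $w\in\mathbb{C}^+$ satisfy $w^2=z$. The nonzero eigenvalues of $A(x)$ are
the numbers $\pm\sqrt\lambda$, where $\lambda$ runs over the nonzero
eigenvalues of $p^{-1}\hat x\hat x^T$. Hence
\[
S_{p^{-1}\hat x\hat x^T}(z)=\frac{n}{2Nw}\,S_{A(x)}(w)+\frac{p-N}{2Nz}\,.
\]
As $n/N$ is bounded, it is enough to show that
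$S_{A(X)}(w)-\E S_{A(G)}(w)\to0$ almost surely. As $n/p$ is bounded, Lemma
\ref{lemR} applies to $A$ with $\kappa=\sup\sqrt{2n/p}$. So the real and
imaginary parts of $S_{A(x)}(w)$ satisfy \eqref{deriv} and \eqref{lip}, and
\eqref{approx}--\eqref{tail} hold for them. At most $n$ pairs $(N,p)$ have sum
$n$, and $\sum_nn\,\mathrm{e}^{-t\sqrt n}<\infty$, so the Borel--Cantelli lemma
still applies, and we conclude as in Step 3. \hfill$\square$

\section{Technical results}\label{SectTech}

\subsection{Resolvent bounds}

The following estimates are standard (see \cite{Ct} and \cite{GNT}). They apply
to the map \eqref{defA} with $\kappa=\sqrt2$.

\begin{lemma}\label{lemR}
Let $A$ be a linear map from $\R^{\Lambda_n}$ to the real symmetric matrices of
order $n$. Assume that $\|A(x)\|_{\mathrm{HS}}\le\kappa n^{-1/2}|x|$ for all
$x$, and that each matrix $E_a=A(e_a)$ has rank at most $2$. Let
$z\in\mathbb{C}^+$. Then the real and imaginary parts of $s(x)=S_{A(x)}(z)$ are
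smooth and satisfy \eqref{deriv} and \eqref{lip}, with $K$ depending only on
$\kappa$ and $v=\operatorname{Im}z$.
\end{lemma}

\noindent\textbf{Proof.} The resolvent $R(x)=(A(x)-z\mathbf{I})^{-1}$ is smooth
in $x$. It satisfies $\|R(x)\|\le1/v$ and $R(x)-R(y)=-R(x)A(x-y)R(y)$. Since
$|\Tr M|\le\sqrt n\,\|M\|_{\mathrm{HS}}$,
\[
|s(x)-s(y)|\le n^{-1/2}v^{-2}\|A(x-y)\|_{\mathrm{HS}}
\le\kappa v^{-2}n^{-1}|x-y| ,
\]
which is \eqref{lip}. Next, $\partial_aR=-RE_aR$. So a partial derivative of
$s$ of order $k\ge1$ is a sum of $k!$ terms of the form
$\pm n^{-1}\Tr(RE_{a_1}R\cdots E_{a_k}R)$. The matrix inside the trace has rank
at most $2$ and operator norm at most $v^{-k-1}(\kappa n^{-1/2})^k$. The
derivative is therefore bounded by $2\,k!\,\kappa^kv^{-k-1}n^{-1-k/2}$. Taking
$k=1$ and $k=3$ gives \eqref{deriv}. \hfill$\square$

\subsection{The ergodic theorem}

We used Wiener's multiparameter ergodic theorem (\cite{Wi}; see also Appendix
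14.A in \cite{Ge}) for the shift of an i.i.d.\ field, which is ergodic. In this
case it reads as follows. Let $(\eta_j)_{j\in\Z^2}$ be i.i.d.\ random vectors,
let $\psi$ be measurable, and assume that $W_j=\psi(\eta_{j+i}\,;\,i\in\Z^2)$
is integrable. Then
\begin{equation}\label{ergodic}
\lim_{q\to\infty}\frac1{q^2}\sum_{j\in\{0,\dots,q-1\}^2}W_j=\E W_0
\quad\text{almost surely.}
\end{equation}

\end{document}
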